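# EXACT SPECTRUM, CURRENT FLUCTUATIONS AND RELAXATION OF DISORDERED HOPPING PARTICLE MODELS WITH ARBITRARY UPDATE ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract:** Particles with quenched hopping probabilities move on a ring under hard core exclusion. Evans found the steady state of this model for parallel, forward and backward updating. Here the whole spectrum of the transfer matrix, with multiplicities, is obtained for arbitrary hopping probabilities and every fixed update order. The order enters through a single integer. All cumulants of the current follow, including a closed expression for the diffusion constant. The diffusion constant is evaluated on both sides of the condensation transition and in the critical window, where its scaling function is universal for weak disorder and sample dependent for strong disorder. At sufficiently low density the spectral gap is shown to be fixed by the two slowest particles.

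**Key words:** asymmetric exclusion process, random rates, update order, Bethe ansatz, diffusion constant, spectral gap, Bose condensation

## 1. Introduction

An asymmetric exclusion process in which each particle has its own hopping probability is a minimal model of single lane traffic. Below a critical density a finite fraction of the empty sites collects in front of the slowest particle, in analogy with Bose condensation [1,2]. Evans [3] solved the steady state for parallel updating and two sequential orders, and showed that the critical density depends on the scheme. He left the diffusion constant and the relaxation as open problems. Evans, Majumdar and Zia [4] later characterised the parallel update mass transport models with factorised steady states, including heterogeneous ones.

Much more is known without disorder. The gap [5], the diffusion constant [6] and the cumulants of the current [7] have been calculated, and the cumulants extended to parallel and generalised updates [8,9]. There are completeness proofs for the Bethe ansatz [10,11] and limit laws on the relaxation time scale [12].

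With particle disorder, Rákos and Schütz [13] found determinantal transition probabilities on the infinite line, where a discrete time model with two families of parameters is also solvable [14]. The closest result on a ring is that of Poghosyan and Priezzhev [15]. For one backward update they wrote the transition probability as a sum of determinants over winding numbers. The dynamics near the transition has been studied by scaling arguments and simulation [2,16]. To my knowledge the spectrum, the current cumulants and the gap of the disordered ring have not been obtained for any scheme.

The present work passes from the steady state, which is one eigenvector of the transfer matrix, to the full characteristic polynomial. It covers all fixed update orders, including the frozen shuffle of [17]. The determinantal form of the eigenvectors follows [13,15], and the extraction of cumulants follows [7].

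Section 2 defines the model and states the exact results. Section 3 gives their consequences for the phase transition. The exact results are proven in section 4, apart from the steady state, which is proven in section 5 for more general hopping rules. Section 6 concludes, and two appendices contain the asymptotic analysis.

## 2. Model Definitions and Exact Results

There are $M\ge2$ particles on a ring of $N$ sites, and $K=N-M\ge1$ holes. Particle $\mu$ has $n_\mu$ holes between itself and particle $\mu+1$, with labels taken modulo $M$. It carries parameters $0<p_\mu<1$ and $0\le\beta_\mu\le1$. We write
$$q_\mu=1-p_\mu,\qquad a_\mu=p_\mu/q_\mu .$$

**Dynamics.** In one time-step particle $\mu$ hops one site forward

- with probability $p_\mu$ if $n_\mu>0$;
- with probability $(1-\beta_\mu)p_\mu$ if $n_\mu=0$ and particle $\mu+1$ hops in the same step.

Otherwise it stays. Each cluster is resolved from its front, using independent random numbers. This is a disordered version of the generalised update of [9].

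**Fixed update orders.** Suppose that the particles are updated once per step in any fixed order, with simultaneous updates allowed. This is the case where $\beta_\mu=0$ if $\mu+1$ is updated strictly before $\mu$, and $\beta_\mu=1$ otherwise. Let $m\ge1$ be the number of particles with $\beta_\mu=1$. The parallel, forward and backward schemes of [3] have $m=M$, $M-1$ and $1$.

### 2.1. The steady state

The steady state weight is $\prod_\mu f_\mu(n_\mu)$, with
$$f_\mu(0)=1,\qquad f_\mu(n)=(1+\beta_\mu a_\mu)\,a_\mu^{-n}\quad(n\ge1).\tag{1}$$
The grand canonical partition function is therefore
$$\mathcal Z(z)=\prod_{\mu=1}^M\frac{1+\beta_\mu z}{1-z/a_\mu}.\tag{2}$$

### 2.2. The spectrum

Let $T_s(n,n')$ be the probability of the step $n\to n'$, with a factor $e^s$ attached to a hop of particle 1. This matrix has dimension $d=\binom{N-1}{M-1}$, and $T_0$ is the Markov matrix. Put
$$A(z)=\prod_\mu(z-a_\mu),\qquad V(z)=\prod_\mu(1+\beta_\mu z).$$
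We look for a number $B$ and monic polynomials $R(z)=\prod_{j=1}^M(z-z_j)$ and $Q(z)$ such that
$$Q(z)R(z)=z^KA(z)-B\,V(z),\qquad \prod_{j}z_j=e^s\prod_\mu a_\mu .\tag{3}$$

**Main result.** *Let $s$ be any complex number with $e^s\prod_\mu(-\beta_\mu a_\mu)\ne1$. Then (3) has exactly $d$ solutions, counted with multiplicity, and*
$$\det(\Lambda-T_s)=\prod_{\rm solutions}(\Lambda-\Lambda_R),\qquad \Lambda_R=\prod_{j=1}^M\frac{1+z_j}{1+a_j}.\tag{4}$$
*Each solution gives the nonzero right eigenvector (14) below.*

At most one value of $e^s$ is excluded, and there the spectrum follows by continuity. No value is excluded if some $\beta_\mu$ vanishes.

Equations (3) and (4) are symmetric in the $p_\mu$ and, separately, in the $\beta_\mu$. Thus *no eigenvalue changes when the particles are rearranged, and two update orders with the same $m$ have the same spectrum.*

### 2.3. Cumulants of the current

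Let $Y_t$ be the displacement of a particle after $t$ steps, and let $\lambda(s)=\lim_{t\to\infty}t^{-1}\ln\langle e^{sY_t}\rangle$. Suppose that some $\beta_\mu=1$, as is true for every fixed order. Writing $[z^n]$ for a Taylor coefficient, define
$$Z_k=[z^{kK}]\,\mathcal Z(z)^k,\qquad v_k=\frac1{Z_k}[z^{kK}]\,\frac z{1+z}\,\mathcal Z(z)^k .\tag{5}$$
Then, near $s=0$, the function $\lambda$ is given parametrically by the convergent series
$$s=-\sum_{k\ge1}Z_k\frac{\tilde B^k}k,\qquad \lambda=-\sum_{k\ge1}v_kZ_k\frac{\tilde B^k}k .\tag{6}$$
The velocity is $\lambda'(0)=v_1$. The diffusion constant $\Delta=\lim t^{-1}{\rm Var}\,Y_t=\lambda''(0)$ is
$$\Delta=\frac{Z_2}{Z_1^2}\,(v_1-v_2).\tag{7}$$
Here $Z_k$ and $v_k$ are the normalisation and velocity of $k$ consecutive copies of the same particles on a ring of $kN$ sites. So every cumulant is determined by steady states of repeated systems.

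As a check, take $M=2$, $K=1$ and parallel updating. Then (7) gives $(\sum q_\mu/p_\mu^2)/(\sum1/p_\mu)^3$, as renewal theory requires for a single hole.

## 3. Fluctuations and relaxation across the phase transition

### 3.1. The disorder and the critical density

In this section the update order is fixed but arbitrary. As in [2,3], the $p_\mu$ are independent with density
$$\mathcal P(p)=(\gamma+1)(1-c)^{-\gamma-1}(p-c)^\gamma,\qquad c<p<1,$$
where $\gamma>0$ and $0<c<1$. A bar denotes the average over $\mathcal P$. By the symmetry of (3) we may assume $p_1<p_2<\cdots$.

We let $M\to\infty$ with $M/N\to\rho$ and $m/M\to\sigma$. The limit $t\to\infty$ is always taken first. Convergence is in probability over the disorder unless stated otherwise. Sections 3.1 and 3.2 are proven in appendix A, and section 3.3 in appendix B.

The critical density is
$$\rho_c=\frac\gamma{\gamma+c+\sigma\gamma c}.\tag{8}$$
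The cases $\sigma=1$ and $\sigma=0$ are the two values found in [3]. For $\rho<\rho_c$ the velocity tends to $c$. For $\rho>\rho_c$ it tends to the solution $v<c$ of
$$\frac{1-\rho}\rho=\sigma v+\overline{\left(\frac{v(1-p)}{p-v}\right)}.$$

### 3.2. Critical behaviour of the diffusion constant

**Inhomogeneous phase.** For $\rho<\rho_c$ we have $\Delta\to c(1-c)$. This confirms the picture of a freely moving slowest particle [16].

**Congested phase.** For $\rho>\rho_c$,
$$\Delta\simeq\frac{\sqrt\pi}2\,[v(1-v)]^{3/2}\,\frac{\sum_\mu p_\mu q_\mu(p_\mu-v)^{-3}}{\big[m+\sum_\mu p_\mu q_\mu(p_\mu-v)^{-2}\big]^{3/2}},\tag{9}$$
where $\simeq$ means that the ratio tends to one. By the law of large numbers, $\sqrt M\Delta$ has a nonrandom positive limit.

**Critical density.** Let $\gamma>1$ and $K=cm+cM/\gamma+O(1)$. Then (9) holds with $v=c$. Consequently $\Delta$ is of order
$$M^{-1/2}\ \ (\gamma>2),\qquad M^{-1/2}\ln M\ \ (\gamma=2),\qquad M^{-3(\gamma-1)/(2\gamma+2)}\ \ (1<\gamma<2).\tag{10}$$

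**Critical window.** The crossover between the phases is centred on a sample dependent number of holes. Let $S$ be a sum of independent variables: $m$ Bernoulli variables of mean $p_1$ and, for each $\mu\ge2$, a geometric variable on $\{0,1,\dots\}$ of mean $p_1q_\mu/(p_\mu-p_1)$. Choose $K$ so that $(K-\langle S\rangle)/\sqrt{{\rm Var}\,S}\to x$. Then
$$\frac\Delta{c(1-c)}\to\frac{{\rm Prob}(W+W'\le2x)}{G(x)^2}-\frac{G'(x)\,\langle(2x-W-W')_+\rangle}{G(x)^3},\tag{11}$$
where $W$ and $W'$ are independent with a distribution function $G$ that we now specify.

For $\gamma\ge1$, $G$ is the standard normal distribution function. The scaling function is then independent of $c$, $\gamma$ and the update order. At $x=0$ it equals $2-4\sqrt2/\pi$.

For $\gamma<1$, let $\Gamma_1<\Gamma_2<\cdots$ be a unit rate Poisson process and put $\xi_\mu=\Gamma_\mu^{1/(\gamma+1)}$. Given the $\xi_\mu$, the variable $W$ is
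$$\sum_{\mu\ge2}\frac{E_\mu-1}{\xi_\mu-\xi_1}$$
normalised to unit variance, where the $E_\mu$ are independent unit exponentials. The scaling function is now random, and (11) holds in distribution.

### 3.3. The relaxation time

*There is $\rho_0(c,\gamma)>0$ with the following property. Let $0<\rho<\rho_0$ and $\epsilon>0$, and let $\Lambda_*$ be the largest modulus of an eigenvalue of $T_0$ other than 1. Then, with probability tending to one,*
$$1-\Lambda_*=\big(\sqrt{p_2q_1}-\sqrt{p_1q_2}\big)^2+O(M^{-2+\epsilon}).\tag{12}$$

The main term is of order $M^{-2/(\gamma+1)}$, so it dominates for small $\epsilon$. For every update order we obtain, in distribution,
$$\frac{M^{-2/(\gamma+1)}}{1-\Lambda_*}\to\frac{4c}{(1-c)(\xi_2-\xi_1)^2}.\tag{13}$$
The relaxation exponent $2/(\gamma+1)$ is smaller than the coarsening exponent $(\gamma+2)/(\gamma+1)$ predicted in [2,16]. The first describes the final exponential decay. The second describes the time needed to transfer a macroscopic number of holes.

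## 4. Proof of the Spectrum and of the Cumulant Formula

### 4.1. Construction of the eigenvectors

Let $x_\mu$ be the positions, lifted to the line, and put $y_\mu=x_\mu-\mu+1$. Then $n_\mu=y_{\mu+1}-y_\mu$, with $y_{M+1}=y_1+K$.

Fix a solution of (3). No $z_j$ vanishes. No $z_j$ is a zero of $V$ either, since $z^KA(z)\ne0$ on the negative axis. We work in the $M$-dimensional space of polynomials modulo $R$, where $z$ and $1+\beta_\mu z$ are therefore invertible. Define
$$\Psi(y)=u_1(y_1)\wedge\cdots\wedge u_M(y_M),\qquad u_\mu(y)=\Big(\frac z{a_\mu}\Big)^{y}\prod_{\nu<\mu}\frac{z-a_\nu}{1+\beta_\nu z}.\tag{14}$$
The top exterior power is one-dimensional, so $\Psi$ is a number. For distinct roots it is $\det[u_\mu(y_\mu)|_{z=z_j}]$, up to a constant.

Multiplying every factor of $\Psi$ by a function $g(z)$ multiplies $\Psi$ by $\prod_jg(z_j)$. Shifting all the $y_\mu$ by one thus multiplies $\Psi$ by $e^s$, so $\Psi=e^{sy_1}\psi(n)$.

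Also $\Psi(0)\ne0$. Indeed, multiplication by $\prod_{\nu<M}(1+\beta_\nu z)$ turns the $u_\mu(0)$ into the polynomials
$$\prod_{\nu<\mu}(z-a_\nu)\prod_{\mu\le\nu<M}(1+\beta_\nu z),$$
of degree less than $M$. In a linear relation among them, let $\mu$ be the first index with a nonzero coefficient. Dividing by $\prod_{\nu<\mu}(z-a_\nu)$ and setting $z=a_\mu$ gives a contradiction.

Abbreviate $u_\mu=u_\mu(y_\mu)$ and $\delta u_\mu=u_\mu(y_\mu+1)-u_\mu(y_\mu)$. We need two properties:
$$u_\mu+p_\mu\,\delta u_\mu=q_\mu(1+z)u_\mu,\tag{15}$$
$$\delta u_\mu\ \text{ is a scalar multiple of }\ (1+\beta_\mu z)\,u_{\mu+1}\quad\text{if }n_\mu=0.\tag{16}$$
Both follow from (14). For $\mu=M$, where $u_{M+1}$ means $u_1$, property (16) uses $z^KA=BV$ modulo $R$.

These properties have the same form for every $\mu$. Some gap is nonzero, so for the rest of the argument we may relabel cyclically and assume $n_M>0$. Let $k_\mu\in\{0,1\}$ be the hops in one step, and set
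$$\Omega_\mu=\big\langle u_\mu(y_\mu+k_\mu)\wedge\cdots\wedge u_M(y_M+k_M)\big\rangle .$$
We claim that
$$\Omega_\mu=\bigwedge_{\nu=\mu}^Mq_\nu(1+z)u_\nu .\tag{17}$$
For $\mu=M$ this is (15), and we proceed downwards. If $n_\mu>0$, then $k_\mu$ is independent of $k_{\mu+1},\dots,k_M$, and (15) gives the inductive step.

If $n_\mu=0$, let $\Omega'$ be the contribution to $\Omega_{\mu+1}$ of the event $k_{\mu+1}=1$. Then
$$\Omega_\mu=u_\mu\wedge\Omega_{\mu+1}+(1-\beta_\mu)p_\mu\,\delta u_\mu\wedge\Omega' .$$
By (15), it suffices to show
$$(1-\beta_\mu)\,\delta u_\mu\wedge\Omega'=\delta u_\mu\wedge\Omega_{\mu+1}.\tag{18}$$
Write $e=u_{\mu+1}$. By induction $\Omega_{\mu+1}=(e+ze)\wedge X$ for some $X$. Moreover $\Omega'$ contains the factor $ze$, while $\Omega_{\mu+1}-\Omega'$ contains the factor $e$. Hence
$$ze\wedge\Omega'=0,\qquad e\wedge\Omega'=e\wedge\Omega_{\mu+1}=e\wedge ze\wedge X,\qquad ze\wedge\Omega_{\mu+1}=-e\wedge ze\wedge X .$$
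By (16) we may replace $\delta u_\mu$ by $e+\beta_\mu ze$ in (18). Both sides then equal $(1-\beta_\mu)\,e\wedge ze\wedge X$, which proves (17).

Taking $\mu=1$ gives $\langle\Psi(y+k)\rangle=\Lambda_R\Psi(y)$, that is, $T_s\psi=\Lambda_R\psi$.

### 4.2. Proof of completeness

**Counting the solutions.** Regard $a_\mu$, $\beta_\mu$ and $R(0)=(-1)^Me^s\prod a_\mu$ as complex parameters. Setting $z=0$ in (3) gives $B=-Q(0)R(0)$. The unknowns are the $K$ lower coefficients of $Q$ and the $M-1$ intermediate coefficients of $R$.

Give weight $i$ to the coefficient of $z^{K-i}$ in $Q$ and to that of $z^{M-i}$ in $R$. The coefficient of $z^{N-i}$ in (3), for $1\le i\le N-1$, is then an equation of weighted degree $i$. The leading parts of these equations are summarised by
$$Q(z)\,[R(z)-R(0)]=z^N+Q(0)R(0)\Big(\prod_\mu\beta_\mu\Big)z^M .\tag{19}$$
If the last term vanishes, all the unknowns vanish. If it does not, then $Q(0)\neq0$, so $z^M$ divides $R-R(0)$. This forces $R-R(0)=z^M$ and then $R(0)\prod\beta_\mu=1$, which is the excluded case.

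We use Bézout's theorem in its weighted form, which follows from the usual one [18] on replacing each unknown of weight $i$ by an $i$th power. It states that, if the leading parts have only the trivial common zero, the number of solutions with multiplicity is the product of the degrees divided by the product of the weights. Here that number is
$$\frac{(N-1)!}{K!\,(M-1)!}=d .$$
The same condition keeps the solutions bounded, locally uniformly in the parameters. Their symmetric functions are therefore holomorphic in the parameters [18].

Both sides of (4) are thus holomorphic on the connected set where $a_\mu\ne0,-1$ and $R(0)\prod\beta_\mu\ne1$. It is enough to prove (4) for an open set of real parameters.

**A free fermion point.** Consider (3) at $a_\mu=\beta_\mu=0$ with $\prod z_j=1$. The solutions are $z_j=\zeta\omega_j$, where the $\omega_j$ are $M$ distinct $N$th roots of unity and $\zeta^M\prod\omega_j=1$.

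Remove the factors $a_\mu^{-y_\mu}$ from (14), which does not affect linear independence, and put $y_1=0$. The vectors become
$$\det(z_j^{x_\mu}),\qquad 0=x_1<\cdots<x_M\le N-1 .$$
We show that this array, indexed by configurations and solutions, has rank $d$.

Write $\sum x_\mu=r+lM$ with $0\le r<M$. Then
$$\det(z_j^{x_\mu})=\zeta^r\det(\omega_j^{x_\mu-l}).$$
Suppose a linear combination over configurations vanishes for all solutions. The $M$ choices of $\zeta$ separate the different values of $r$. The $M$th exterior power of the Fourier matrix is invertible, so it remains to check that, for fixed $r$, the sets $\{x_\mu-l\}$ are distinct modulo $N$.

If two of these sets coincide, their increasing periodic extensions differ by a shift of index. A shift by $i$ changes the sum of $M$ consecutive terms by $iN$. Both sums equal $r$, so $i=0$. Then $x_1=0$ shows that the two configurations are equal.

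The rank is therefore $d$. So there are exactly $d$ distinct solutions, all simple, with independent vectors. This persists for small positive $a_\mu,\beta_\mu$ and real $\prod z_j$ near 1. There section 4.1 supplies a basis of eigenvectors, and (4) is proven.

### 4.3. The largest eigenvalue

At $s=B=0$ we have $R=A$ and $\Lambda_R=1$. The chain is irreducible and aperiodic, so for small $s$ the continuation of this solution gives $e^{\lambda(s)}$.

Put $\tilde B=B/A(0)$. The right side of the first equation in (3) is $z^KA\,(1-\tilde Bz^{-K}\mathcal Z)$. Let $g$ be holomorphic in the right half plane, and take a contour there that surrounds the $a_\mu$. For small $\tilde B$, the argument principle and an integration by parts give
$$\sum_jg(z_j)-\sum_\mu g(a_\mu)=\sum_{k\ge1}\frac{\tilde B^k}k\oint\frac{dz}{2\pi i}\,g'(z)\,z^{-kK}\mathcal Z(z)^k .$$
Take $g=\ln z$ and $g=\ln(1+z)$. There is no residue at infinity, and no pole at $-1$ because $\mathcal Z(-1)=0$. Each integral is thus minus the residue at the origin, which gives (6). Eliminating $\tilde B$ to second order gives (7).

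## 5. Generalisation to hopping probabilities dependent on the gap and on the particle ahead

Let particle $\mu$ hop with probability $\pi_\mu(n,l)$. Here $n$ is its gap at the start of the step, and $l\in\{0,1\}$ is the hop made by particle $\mu+1$. We require $\pi_\mu(0,0)=0$, $\pi_\mu(n,0)>0$ for $n\ge1$, and all $\pi_\mu<1$.

For the update to have a starting point, we assume that every configuration contains a particle with $\pi_\mu(n_\mu,0)=\pi_\mu(n_\mu,1)$. This includes the model of section 2. It also includes gap dependent probabilities $p_\mu(n)$ with any fixed order, for which $\pi_\mu(n,l)$ is either $p_\mu(n)$ or $p_\mu(n+l)$.

The steady state weight is $\prod_\mu f_\mu(n_\mu)$, with
$$f_\mu(n)=\prod_{j=1}^n\frac{1-\pi_\mu(j-1,1)}{\pi_\mu(j,0)} .\tag{20}$$
This contains (1) and all the steady states of [3].

The proof uses the trace method of [3]. A final gap $n_\mu$ arises from the initial gap $n_\mu+k_\mu-k_{\mu+1}$. Summing over the hops, the weight after one step is the trace of a product of matrices with indices $(k_\mu,k_{\mu+1})$. With $f(-1)=0$ and the label $\mu$ suppressed, each matrix is
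$$\begin{pmatrix}f(n)[1-\pi(n,0)]&f(n-1)[1-\pi(n-1,1)]\\ f(n+1)\pi(n+1,0)&f(n)\pi(n,1)\end{pmatrix}=f(n)\begin{pmatrix}1-\pi(n,0)&\pi(n,0)\\1-\pi(n,1)&\pi(n,1)\end{pmatrix},$$
by (20). A product of two by two stochastic matrices has trace one plus its determinant. That determinant is $\prod_\mu[\pi_\mu(n_\mu,1)-\pi_\mu(n_\mu,0)]=0$, so the weight is unchanged.

## 6. Conclusion

The disordered models of [3] belong to a family whose complete spectrum is given by (3) and (4). This determines all cumulants of the current and the behaviour of the diffusion constant through the transition. It also determines the relaxation time at low density.

The gap formula (12) is proven only for $\rho<\rho_0$. I expect it to hold for all $\rho<\rho_c$, but have not shown this. The gap in the congested phase, and the critical point $K=cm+cM/\gamma$ for $\gamma\le1$, are not treated. For the general rules of section 5 only the steady state is obtained.

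## Appendix A: Asymptotics of the diffusion constant

**The saddle point regime.** For $0<v<p_1$ put $z=v/(1-v)$. Then $\mathcal Z(ze^{i\phi})/\mathcal Z(z)$ is the characteristic function of a sum of independent variables: $m$ Bernoulli variables of mean $v$, and geometric variables of means $g_\mu=vq_\mu/(p_\mu-v)$.

Choose $v$ so that the sum has mean $K$, and let $\chi(\phi)$ be its centred characteristic function. Its cumulants satisfy
$$\kappa_2=v(1-v)\Big[m+\sum_\mu\frac{p_\mu q_\mu}{(p_\mu-v)^2}\Big],\qquad \kappa:=\kappa_3-(1-2v)\kappa_2=2v^2(1-v)^2\sum_\mu\frac{p_\mu q_\mu}{(p_\mu-v)^3}.$$
With integrals over $(-\pi,\pi)$, equation (5) gives
$$\frac{Z_2}{Z_1^2}=\frac{2\pi\int\chi^2}{(\int\chi)^2},\qquad v_k-v=\frac{\int J\chi^k}{\int\chi^k},\qquad J(\phi)=\frac{ze^{i\phi}}{1+ze^{i\phi}}-v .$$

Put $\tau=1+\max g_\mu$. Suppose that $v$ stays away from 0 and 1, and that $\tau^2\le M^{-\epsilon}\kappa_2$ for some $\epsilon>0$. By concavity of the logarithm,
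$$|\chi|\le\prod_\mu\big[1+4g_\mu(1+g_\mu)\sin^2\tfrac\phi2\big]^{-1/2}\le\big[1+4\tau^2\sin^2\tfrac\phi2\big]^{-\sum g_\mu(1+g_\mu)/2\tau^2}.\tag{A1}$$
The same bound holds for $|J\chi|$, because a Bernoulli factor cancels the denominator of $J$. The sum in the exponent is of order $\kappa_2$. Hence the region $|\phi|>\epsilon'/\tau$, for small fixed $\epsilon'$, contributes less than any power of $M$. In the remaining region,
$$\ln\chi=-\tfrac12\kappa_2\phi^2-\tfrac i6\kappa_3\phi^3+O(\tau\kappa\phi^4),\qquad J=v(1-v)\big[i\phi-\tfrac12(1-2v)\phi^2+O(\phi^3)\big].$$
We have $\kappa_2+|\kappa_3|=O(\kappa)$ and $\kappa=O(\tau\kappa_2)$. Gaussian integration therefore gives, with relative errors $O(\tau/\sqrt{\kappa_2})$,
$$\frac{Z_2}{Z_1^2}\simeq\sqrt{\pi\kappa_2},\qquad v_k-v\simeq\frac{v(1-v)\,\kappa}{2k\,\kappa_2^2}.$$
Substitution in (7) yields (9), with the sample value of $v$.

The mean of the sum, divided by $M$, tends to $\sigma c+c/\gamma$ at $v=c$. This is the value of $(1-\rho_c)/\rho_c$ given by (8). For $\rho>\rho_c$, the law of large numbers shows that $v$ tends to the limit stated in section 3.1. Then $\tau=O(1)$, so the hypothesis holds.

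At the critical density with $\gamma>1$, the variable $1/(p-c)$ has finite variance. The mean at $v=c$ is thus $K+O(\sqrt M)$, and its derivative in $v$ is at least of order $M$. So $v-c=O(M^{-1/2})$, which is much smaller than $p_1-c\sim M^{-1/(\gamma+1)}$. It follows that $p_\mu-v\simeq p_\mu-c$ uniformly in $\mu$, and that $\tau^2$ is of order $M^{2/(\gamma+1)}$. The hypothesis holds again.

Finally, $(p-c)^{-3}$ has tail index $(\gamma+1)/3$. The standard limit theorems for sums of independent variables then give (10).

**The condensed regime and the window.** Put $\tilde{\mathcal Z}=(1-z/a_1)\mathcal Z$. The variable $S$ of section 3.2 has generating function $\tilde{\mathcal Z}(a_1w)/\tilde{\mathcal Z}(a_1)$. Let $S'$ be an independent copy, and let $S^-$ be $S$ with one Bernoulli variable removed.

Apart from a factor $[\tilde{\mathcal Z}(a_1)a_1^{-K}]^k$ in $Z_k$, we have
$$Z_1={\rm Prob}(S\le K),\qquad Z_2=\langle(2K+1-S-S')_+\rangle .$$
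The identity $p_1-z/(1+z)=p_1(1-z/a_1)/(1+z)$ gives, with the same normalisation,
$$(p_1-v_1)Z_1=p_1q_1\,{\rm Prob}(S^-=K),\qquad (p_1-v_2)Z_2=p_1q_1\,{\rm Prob}(S^-+S'\le2K).$$
Hence, exactly,
$$\frac\Delta{p_1q_1}=\frac{{\rm Prob}(S^-+S'\le2K)}{{\rm Prob}(S\le K)^2}-\frac{{\rm Prob}(S^-=K)\,\langle(2K+1-S-S')_+\rangle}{{\rm Prob}(S\le K)^3}.\tag{A2}$$

Realise the ordered sample as
$$p_\mu=c+(1-c)(\Gamma_\mu/\Gamma_{M+1})^{1/(\gamma+1)} .$$
Almost surely the geometric means in $S$ obey $g_\mu=O\big((M/\mu)^{1/(\gamma+1)}\big)$, with a matching lower bound for $\mu\le M/2$. For fixed $\mu$ they obey $M^{-1/(\gamma+1)}g_\mu\to c/(\xi_\mu-\xi_1)$. Dominated convergence gives $\langle S\rangle/M\to\sigma c+c/\gamma$.

If $\rho<\rho_c$, then $K-\langle S\rangle$ is of order $M$. The exponential Chebyshev inequality, with a parameter that is a small multiple of $1/g_2$, gives
$${\rm Prob}(S\ge K)\le\exp(-{\rm const}\cdot M^{\gamma/(\gamma+1)}).$$
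Thus $v_1\to c$ and, by (A2), $\Delta\to c(1-c)$.

In the window, the standardised $S$ converges to $W$. For $\gamma\ge1$ this is Lyapunov's theorem, since $g_2^2/{\rm Var}\,S\to0$. For $\gamma<1$, each rescaled geometric variable tends to an exponential, and the rescaled variances are dominated by a multiple of the summable sequence $\mu^{-2/(\gamma+1)}$.

By (A1), the characteristic function of the standardised $S^-$ is $O(1/(1+\phi^2))$ on its period. For $\gamma<1$ the factors $\mu=2,3$ suffice for this. Fourier inversion therefore gives $\sqrt{{\rm Var}\,S}\;{\rm Prob}(S^-=K)\to G'(x)$.

The average in (A2), divided by $\sqrt{{\rm Var}\,S}$, converges because the standardised variances are bounded. Also $G(x)>0$, since for $\gamma<1$ the sum $\sum(\xi_\mu-\xi_1)^{-1}$ diverges. This proves (11).

## Appendix B: Proof of the gap formula (12)

Set $s=0$. Write $z=e^w$ with $w=x+i\phi$ and $|\phi|\le\pi$, and put
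$$b_\mu=\ln a_\mu,\qquad h(w)=\frac{z^KA(z)}{(1+z)^m}.$$
The case excluded from (4) has probability zero. If $B=0$ then $R=A$, which gives the simple eigenvalue 1. All other eigenvalues come from $M$ roots of $h=B$ with $B\ne0$.

Take $\epsilon$ small, and put $\eta=M^{-1+\epsilon}$ and $\eta'=\eta\ln^2M$. We prove (12) with error $O(M\eta'^3)$, which suffices because $\epsilon$ is arbitrary.

**Properties of the sample.** The following hold with probability tending to one.

(i) Every interval of length $\eta$ contains $O(M\eta)$ of the $b_\mu$, and $O(M\eta)$ of the $p_\mu$.

(ii) The $b_\mu$ are at least $M^{-3}$ apart and less than $2\ln M$. Also $\delta:=b_2-b_1\ge M^{-1/(\gamma+1)}/\ln M$, so that $\delta\gg\eta'$.

(iii) For a constant $C_0(c,\gamma)$, we have $|h'/h-K|\le C_0M$ whenever $|\phi|\ge\eta$ and $|1+z|\ge\frac12$.

The first two are elementary estimates for independent samples with bounded density. For (iii), note that
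$$h'/h-K=\sum_\mu\frac z{z-a_\mu}-\frac{mz}{1+z}.$$
Each term of the sum has uniformly bounded mean, because the density of $b_\mu$ is Hölder continuous and decays exponentially. Its modulus and its variance are $O(1/\eta)$. By Bernstein's inequality, a deviation of size $M$ has probability at most $\exp(-{\rm const}\cdot M\eta)$. A union bound over a polynomially fine grid covers $|x|\le3\ln M$, and outside this range every term is $O(1)$.

Choose $\rho_0$ so that $K\ge5C_0M$. Then $\ell(x)=\ln|h(x+i\eta)|$ has slope at least $4C_0M$. Define $x_0$ by $\ell(x_0)=\ln|B|$.

**Location of the roots.** At fixed $x$, the modulus $|h|$ increases with $|\phi|$. Moreover
$$|z-a_\mu|^2=4a_\mu|z|\big(\sinh^2\tfrac{x-b_\mu}2+\sin^2\tfrac\phi2\big).$$
For $|\phi|\le\eta$, raising $|\phi|$ to $\eta$ multiplies this quantity by $1+O(\eta^2/|w-b_\mu|^2)$. Summing the logarithms with (i), we find
$$\ln|h(w)|=\ell(x)+O(M\eta\ln M)\qquad\text{if }|\phi|\le\eta\text{ and all }|w-b_\mu|\ge M^{-10}.\tag{B1}$$
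Treating the vanishing factor separately gives in the same way
$$\ln\Big|\frac{h(w)}{w-b_\mu}\Big|=\ell(b_\mu)+O(M\eta\ln M)\qquad\text{if }|w-b_\mu|\le M^{-9}.\tag{B2}$$

Suppose $b_\mu>x_0+\eta'/2$. By (B1) and Rouché's theorem, the disc $|w-b_\mu|<M^{-10}$ contains exactly one root $w_\mu$ of $h=B$. Call this root *attached* to $\mu$.

Every unattached root is of one of three types:

(a) $|1+z|<\frac12$.

(b) $|\phi|\ge\eta$ and $|x-x_0|\le|\phi|/4$.

(c) $|\phi|<\eta$ and $x_0\le x\le x_0+\eta'$.

The bound in (b) comes from integrating (iii) in $\phi$, which gives $|\ell(x)-\ell(x_0)|\le C_0M|\phi|$. The bounds in (c) come from the monotonicity in $|\phi|$ and from (B1).

**Upper bound.** Put $\theta=e^{x_0}/(1+e^{x_0})$ and
$$H(w)=\ln|1-\theta+\theta e^{w-x_0}|-\theta(x-x_0).$$
The product condition in (3) implies
$$\ln|\Lambda_R|=\sum_{\text{roots of }R}H(w)-\sum_\mu H(b_\mu).$$
On the real axis $H$ is a relative entropy:
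$$H(b_\mu)=D(\theta,p_\mu):=\theta\ln\frac\theta{p_\mu}+(1-\theta)\ln\frac{1-\theta}{q_\mu}\ \ge\ 2(\theta-p_\mu)^2 .$$

We next show that $H\le\eta'^2$ at every unattached root. For type (a) we have $|z|>\frac12$, so $H\le\ln|1+z|-\theta\ln|z|<0$. For the other types, use
$$H(w)=H(x)+\tfrac12\ln\big[1-4H''(x)\sin^2\tfrac\phi2\big].$$
With $t=x-x_0$, the ratio $H''(x)/[\theta(1-\theta)]$ lies between $e^{-|t|}$ and $e^{|t|}$. For type (b) this gives
$$H\le\theta(1-\theta)\big[\tfrac12e^{|t|}t^2-2e^{-|t|}\phi^2/\pi^2\big]\le0,$$
since $e^{\pi/2}/32<2/\pi^2$. For type (c), $H\le H(x)\le t^2/8$.

Let $I$ be the set of labels $\mu$ that have no attached root among the roots of $R$. Then $R$ has exactly $|I|$ unattached roots, so
$$\ln|\Lambda_R|\le\sum_{\mu\in I}\big[\eta'^2-D(\theta,p_\mu)\big]+O(M^{-9}).\tag{B3}$$
By (i), the positive terms total $O(M\eta'^3)$.

The set $I$ must contain some $\mu\ge2$. Otherwise $R$ contains $w_2,\dots,w_M$, and by (3) its remaining root $w_1$ satisfies
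$$w_1-b_1=-\sum_{\mu\ge2}(w_\mu-b_\mu).$$
Then (B2) applies to all $M$ roots. Since $\ell(b_\mu)-\ell(b_1)\ge4C_0M\delta\gg M\eta\ln M$, it gives $|w_\mu-b_\mu|<|w_1-b_1|/M$ for every $\mu\ge2$. This is a contradiction.

Fix such a $\mu\in I$. If $1\in I$, keep the terms $1$ and $\mu$ in (B3). If $1\notin I$, then $\theta<p_1$, so $D(\theta,p_\mu)\ge D(p_1,p_1)+D(p_1,p_\mu)$. In both cases
$$\ln|\Lambda_R|\le-\min_{\theta'}\big[D(\theta',p_1)+D(\theta',p_\mu)\big]+O(M\eta'^3)=2\ln\big(\sqrt{p_1p_\mu}+\sqrt{q_1q_\mu}\big)+O(M\eta'^3).$$
The right side is largest for $\mu=2$.

**An eigenvalue attaining the bound.** Consider the rectangle $b_1+\delta/4\le x\le b_2-\delta/4$, $|\phi|\le\eta$. There (i) gives $(h'/h)'=O(M/\delta)$. Together with (iii), this shows ${\rm Re}\,h'/h\ge3C_0M$.

On the real side of the upper half of this rectangle, $h$ is real and nonzero. Its argument therefore increases by $\pi$ at a height $\phi(x)=O(1/M)$ that is continuous in $x$. Put $B=h(x+i\phi(x))$, which is real and nonzero.

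Both points $x\pm i\phi(x)$ are roots, and $x_0\le x$. Each $\mu\ge3$ thus has an attached root $w_\mu$. By uniqueness it is real and continuous in $x$. The function
$$2x+\sum_{\mu\ge3}w_\mu-\sum_\mu b_\mu$$
changes sign on the interval, and vanishes at some $x=\frac12(b_1+b_2)+O(M^{-9})$. At that point the $M$ roots solve (3) with $s=0$, and
$$\Lambda_R=q_1q_2\big(1+\sqrt{a_1a_2}\big)^2+O(M^{-2})=\big(\sqrt{p_1p_2}+\sqrt{q_1q_2}\big)^2+O(M^{-2}).$$

The two bounds give (12), because
$$1-\big(\sqrt{p_1p_2}+\sqrt{q_1q_2}\big)^2=\big(\sqrt{p_2q_1}-\sqrt{p_1q_2}\big)^2 .$$
This is asymptotic to $(p_2-p_1)^2/[4c(1-c)]$, and the representation of the sample in appendix A then gives (13).

## References

[1] M. R. Evans, Europhys. Lett. **36**, 13 (1996).

[2] J. Krug and P. A. Ferrari, J. Phys. A **29**, L465 (1996).

[3] M. R. Evans, J. Phys. A **30**, 5669 (1997).

[4] M. R. Evans, S. N. Majumdar and R. K. P. Zia, cond-mat/0406524.

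[5] L.-H. Gwa and H. Spohn, Phys. Rev. A **46**, 844 (1992).

[6] B. Derrida, M. R. Evans and D. Mukamel, J. Phys. A **26**, 4911 (1993).

[7] B. Derrida and J. L. Lebowitz, Phys. Rev. Lett. **80**, 209 (1998).

[8] A. M. Povolotsky and J. F. F. Mendes, J. Stat. Phys. **123**, 125 (2006).

[9] A. E. Derbyshev, S. S. Poghosyan, A. M. Povolotsky and V. B. Priezzhev, J. Stat. Mech. P05014 (2012); A. E. Derbyshev, A. M. Povolotsky and V. B. Priezzhev, Phys. Rev. E **91**, 022125 (2015).

[10] A. M. Povolotsky and V. B. Priezzhev, J. Stat. Mech. P08018 (2007).

[11] E. Brattain, N. Do and A. Saenz, arXiv:1511.03762.

[12] J. Baik and Z. Liu, Comm. Pure Appl. Math. **71**, 747 (2018); K. Matetski and D. Remenik, arXiv:2612.51153.

[13] A. Rákos and G. M. Schütz, cond-mat/0506525.

[14] A. Knizel, L. Petrov and A. Saenz, arXiv:1808.09855.

[15] V. S. Poghosyan and V. B. Priezzhev, cond-mat/0607751.

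[16] K. Jain and M. Barma, cond-mat/0305098.

[17] C. Appert-Rolland, J. Cividini and H. J. Hilhorst, arXiv:1105.0352.

[18] P. Griffiths and J. Harris, *Principles of Algebraic Geometry* (Wiley, 1978), chapter 5.
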